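\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tl}{\triangleleft}
\newcommand{\gs}{Gr\"obner-Shirshov}
\allowdisplaybreaks

\begin{document}
\title[Rota's Classification Problem for several operators]{Rota's Classification Problem for several operators, Hopf algebras and Gr\"obner-Shirshov bases}
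\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Rota's Classification Problem, in the \gs\ formulation of Gao and Guo, for nondegenerate systems of Rota-Baxter type in any finite number of operators and over any field. The \gs\ systems correspond bijectively to data built from a finite-dimensional Hopf algebra $H$ and an $H$-comodule algebra $C\supset H$, where $C$ is either finite-dimensional or a finite module over a polynomial ring in one variable. On an algebra $A$, every such system says that the operators define a subalgebra of $A\ot C$ complementary to $A\ot H$. It follows that Rota's problem for $n$ operators contains the classification of Hopf algebras of dimension $n$. We also obtain new operator identities, and determine the systems in a prime number of operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
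Rota~\cite{Ro} asked which algebraic identities a linear operator on an associative algebra can satisfy, and he expected the list to be short. Gao and Guo~\cite{GG} gave this question, {\bf Rota's Classification Problem}, a precise form: determine the systems of operated polynomial identities (OPIs) that give \gs\ bases, or convergent rewriting systems. Three basic examples are
\begin{align*}
\text{Rota-Baxter operator}\quad & P(x)P(y)=P(P(x)y+xP(y)+\lambda xy),\\
\text{modified Rota-Baxter operator}\quad & P(x)P(y)=P(P(x)y+xP(y))+\kappa xy,\\
\text{Nijenhuis operator}\quad & P(x)P(y)=P(P(x)y+xP(y)-P(xy)).
\end{align*}
In renormalization and elsewhere, such operators occur in families. This has led to systems such as
\begin{align*}
\text{Rota-Baxter family~\cite{EGP}}\quad & P_\alpha(x)P_\beta(y)=P_{\alpha\beta}(P_\alpha(x)y+xP_\beta(y)+\lambda xy),\\
\text{Nijenhuis family~\cite{Das}}\quad & P_\alpha(x)P_\beta(y)=P_{\alpha\beta}(P_\alpha(x)y+xP_\beta(y)-P_{\alpha\beta}(xy)),\\
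\text{matching Rota-Baxter~\cite{ZGG}}\quad & P_\alpha(x)P_\beta(y)=P_\beta(P_\alpha(x)y)+P_\alpha(xP_\beta(y)+\lambda_\beta xy),
\end{align*}
of which the first two are indexed by a semigroup. Liu, Qi, Qin and Zhou~\cite{LQQZ} observed that Rota's program had been pursued only for a single operator, and proposed carrying it out for several.

\subsection{Rota's Classification Problem in special cases}
For one operator, the identities of differential type and of Rota-Baxter type were studied in~\cite{GSZ,GGSZ}. The criterion of~\cite{GG} covers both classes and the modified Rota-Baxter identity. Bremner and Elgendy~\cite{BE} classified identities of low degree by a different criterion.

For several operators, the closest work is that of Foissy and Peng~\cite{FP}. They consider Rota-Baxter identities with three monomials on the right-hand side, whose indices are given by operations on a set. They find the axioms on these operations under which the free objects have the expected basis, and classify the solutions on a set with two elements. Foissy~\cite{Fo} classified the finite nondegenerate solutions in the commutative, weight zero case. He also related a linear version of part of the axioms to bialgebras and Hopf algebras.

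\subsection{Rota's Classification Problem for nondegenerate systems}
We allow any finite number of operators, arbitrary coefficients, terms of lower order, and an arbitrary noncommutative polynomial in the operators applied to $xy$. Section~\ref{sec:form} defines these systems of Rota-Baxter type. We call a system nondegenerate if the two coefficient matrices of its terms $P_\gamma(P_\delta(x)y)$ and $P_\gamma(xP_\delta(y))$ are invertible. The six systems above are nondegenerate when the index set is finite and the semigroup is a group.

In Section~\ref{sec:hopf} we start from a finite-dimensional Hopf algebra $H$ and a suitable $H$-comodule algebra $C\supset H$, with coaction $c\mapsto c_0\ot c_1$. We attach to them the system
\[
P_a(x)P_b(y)=P_{a_1b}(P_{a_0}(x)y)+P_{ab_1}(xP_{b_0}(y))-P_{ab}(xy),
\]
and prove that it is \gs\ (Theorem~\ref{thm:suff}). Our main result, in Section~\ref{sec:class}, is that {\em every nondegenerate \gs\ system of Rota-Baxter type arises in this way, from a datum which is unique up to isomorphism} (Theorem~\ref{thm:main}). There are exactly two kinds of data. Either $C$ is finite-dimensional, as for the Rota-Baxter operator, or $C$ is a finite module over a polynomial ring $\bfk[t]$, as for the Nijenhuis operator.

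Thus Rota's expectation holds for this class in the sense that a single identity accounts for every system. The list of systems is nevertheless very rich: it contains the list of finite-dimensional Hopf algebras (Corollary~\ref{co:hopf}), systems attached to algebraic curves (Example~\ref{ex:triv}), and twisted Nijenhuis families (Corollary~\ref{co:prime}). Degenerate systems, such as the averaging identity, are not classified here (Remark~\ref{rk:deg}).

Some ingredients are known. The passage from an invertible solution of the pentagon equation to a Hopf algebra is due to Baaj and Skandalis~\cite{BS}, Davydov~\cite{Dav} and Militaru~\cite{Mi}. Describing operators by complementary subalgebras goes back to Atkinson~\cite{At} and Semenov-Tian-Shansky~\cite{STS}; see~\cite{GS} for loop algebras. The idea of assembling a family indexed by a semigroup into one operator appears in~\cite{Ag,Das}.

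\smallskip
\noindent{\bf Notations.} We work over an arbitrary field $\bfk$. Algebras are associative, and unitary unless we say otherwise. We use Sweedler notation without summation signs: $\Delta(h)=h_1\ot h_2$ for a coproduct and $\rho(a)=a_0\ot a_1$ for a right coaction. The counit is $\vep$ and the antipode is $S$.

\section{Rota's Classification Problem for several operators}\label{sec:form}

\subsection{Systems of Rota-Baxter type}
Let $\Omega$ be a vector space of finite dimension $n\geq1$ with a fixed basis. Let $E=\bigoplus_{j\geq0}E_j$ be its tensor algebra, and put $V=\bfk1\oplus\Omega\subset E$. An {\bf operated algebra} is an algebra $A$ with a linear map $\Omega\to\End(A)$. Each $f\in E$ then gives a linear operator $x\mapsto f(x)$, and $1\in E$ gives the identity.

The free operated algebra on a set $Z$ has a basis of bracketed words, whose brackets are labeled by basis elements of $\Omega$~\cite{BCQ,LQQZ}. We write $a(u)$ for the bracket $\lfloor u\rfloor_a$. As in~\cite{GG}, $q|_s$ is the result of inserting $s$ in a word $q$ with one placeholder.

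\begin{defn}
A {\bf system of Rota-Baxter type} $\Phi$ consists of OPIs
\begin{equation}\label{eq:sys}
\phi_{a,b}(x,y)=a(x)b(y)-\sum\ell'(\ell''(x)y)-\sum r'(x\,r''(y))+\nu(a,b)(xy),\qquad a,b\in\Omega,
\end{equation}
where $\ell(a,b)=\sum\ell'\ot\ell''$ and $r(a,b)=\sum r'\ot r''$ are bilinear maps to $V\ot\Omega$, and $\nu$ is a bilinear map to $E$.

The system is {\bf nondegenerate} if $\ell$ and $r$ induce bijections $\Omega\ot\Omega\to(V/\bfk1)\ot\Omega$. Two systems are {\bf equivalent} if a linear bijection $V\to V'$ fixing $1$ carries the span of one onto the span of the other.
\end{defn}

So an equivalence is an invertible affine change of the operators. The degree of $\nu$ is not restricted.

\subsection{\gs\ systems}
Let $S_\Phi(Z)$ be the set of all $\phi_{a,b}(u,v)$, where $a,b$ are basis elements and $u,v$ are words on $Z$.

There is always a monomial order for which $a(u)b(v)$ is the leading monomial of $\phi_{a,b}(u,v)$. Indeed, let $d\geq1$ bound the degrees of the $\nu(a,b)$, and define a weight by
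\[
w(1)=w(z)=1\ \ (z\in Z),\qquad w(uv)=w(u)w(v),\qquad w(a(u))=w(u)+d.
\]
Compare words first by weight, and then length-lexicographically as strings of symbols. This is a monomial order. If $w(u)=i$ and $w(v)=j$, then $a(u)b(v)$ has weight $(i+d)(j+d)$. The other monomials have weight at most $(i+d)j+d$, $i(j+d)+d$ or $ij+d^2$, and these are smaller.

\begin{defn}
The system $\Phi$ is {\bf \gs} if, for every set $Z$, the set $S_\Phi(Z)$ is a \gs\ basis for a monomial order with leading monomials $a(u)b(v)$.
\end{defn}

Call a word {\bf normal} if it has no subword $a(u)b(v)$. The Composition-Diamond Lemma~\cite{BCQ,GSZ,LQQZ} states that a set of monic polynomials is a \gs\ basis, meaning that all its compositions are trivial, if and only if the words containing none of its leading monomials form a basis of the quotient. Hence {\em $\Phi$ is \gs\ if and only if the normal words form a basis of every free $\Phi$-algebra}. In particular the choice of the order does not matter.

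A letter in a word is {\bf bare} if it is not the entire content of a bracket. A word on $\{x,y,z\}$ is {\bf sparse} if each letter occurs exactly once, each bracket contains a letter, and some letter is bare. Let $J$ be the span of those $q|_s$, $s\in S_\Phi(\{x,y,z\})$, whose leading monomial is sparse. The following criterion is a variant of~\cite[Theorem~4.1]{GG}.

\begin{lemma}\label{lem:crit}
If $\Gamma_{a,b,c}:=\phi_{a,b}(x,y)c(z)-a(x)\phi_{b,c}(y,z)$ lies in $J$ for all $a,b,c\in\Omega$, then $\Phi$ is \gs.
\end{lemma}

\begin{proof}
Including compositions are trivial by bilinearity. Indeed, if $u=q|_{\bar s}$, where $\bar s$ is the leading monomial of $s\in S_\Phi(Z)$, then
\[
\phi_{a,b}(u,v)-a(q|_s)b(v)=\phi_{a,b}(q|_{\bar s-s},v)+\big(\phi_{a,b}(q|_s,v)-a(q|_s)b(v)\big).
\]
Both summands are combinations of elements $q'|_{s'}$ with leading monomial less than $a(u)b(v)$. The case $v=q|_{\bar s}$ is the same.

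Rewriting a sparse word produces only sparse words, since a bare letter stays bare. A sparse word does not contain three adjacent brackets, so any two leading monomials in it are separated or nested. The usual diamond lemma induction~\cite{Ber} therefore shows that sparse words have unique normal forms, and that the resulting linear map kills $J$.

Consequently $\Gamma_{a,b,c}$ rewrites to $0$. So, for basis elements $a,b,c$, it is a combination of elements $q|_s$ whose leading monomials arise from $a(x)b(y)c(z)$ by one or more rewriting steps. When arbitrary words are substituted for $x,y,z$, each of these steps still lowers the weight. Thus all intersection compositions are trivial.
\end{proof}

\section{\gs\ systems from Hopf algebras}\label{sec:hopf}

\subsection{Hopf data and their systems}
Let $H$ be a finite-dimensional Hopf algebra, so that $S$ is bijective. By a {\bf Hopf bimodule} we mean an $H$-bimodule $M$ with a right coaction such that $\rho(hah')=h_1a_0h'_1\ot h_2a_1h'_2$. We use three standard facts. The first two follow from the fundamental theorem of Hopf modules~\cite[Section~1.9]{Mo}.
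\begin{enumerate}
\item[(H1)] A Hopf bimodule is free as a left and as a right $H$-module.
\item[(H2)] If $M\neq0$ is a Hopf bimodule and $F$ is a linear map on $H$ with $a_0\ot F(a_1)=0$ for all $a\in M$, then $F=0$.
\item[(H3)] For a comodule $M$ and a right module $X$, the map $x\ot a\mapsto xa_1\ot a_0$ is a bijection of $X\ot M$, with inverse $x\ot a\mapsto xS^{-1}(a_1)\ot a_0$. For a left module $X$, the map $a\ot x\mapsto a_1x\ot a_0$ is bijective, with inverse $x\ot a\mapsto a_0\ot S(a_1)x$.
\end{enumerate}

\begin{defn}\label{def:datum}
A {\bf Hopf datum} $\cD=(H,C,U,Y)$ of rank $n\geq1$ consists of a finite-dimensional Hopf algebra $H$, a right $H$-comodule algebra $C$ containing $H$ as a comodule subalgebra, a Hopf sub-bimodule $U$ with $H\subset U\subseteq C$ and $\dim U/H=n$, and a subcomodule $Y\subseteq U$. It is required to be of one of two kinds.
\begin{enumerate}
\item[(I)] $Y=\bfk1$ and $C=U$.
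\item[(II)] $Y=\bfk1\oplus\bfk t$ with $t\notin H$. Moreover $C=\bigcup_{j\geq0}Y^jU$ with $\dim Y^jU=\dim U+jn$, and there are linear forms $\chi,\eta$ on $H$ such that
\begin{equation}\label{eq:comm}
ct=\chi(c_1)\,tc_0+\eta(c_1)\,c_0\qquad\text{for all }c\in C.
\end{equation}
\end{enumerate}
An isomorphism of data is an algebra isomorphism $C\to C'$ which respects $H$, $U$, $Y$ and the coactions.
\end{defn}

The algebra $C$ is the smash product $B\#H$, where $B$ is its algebra of coinvariants~\cite[Chapter~7]{Mo}. So a datum of kind (I) is simply a pair $(H,B)$, where $B$ is an $H$-module algebra with $1<\dim B<\infty$. Its rank is $(\dim B-1)\dim H$.

For kind (II), let $U'$ be a linear complement of $H$ in $U$. Since $tH\subseteq U$, the condition on the $Y^jU$ means that
\begin{equation}\label{eq:dec}
C=H\oplus U'\oplus tU'\oplus t^2U'\oplus\cdots,\qquad\dim t^jU'=n.
\end{equation}

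Given a datum, put $V=U/\ker\vep$, where $\ker\vep\subset H$, and choose a complement $\Omega\cong U/H$ of $\bfk1$ in $V$. Let $P\colon U\to V$, $c\mapsto P_c$, be the projection, so that $P_h=\vep(h)1$ for $h\in H$. There is a unique linear extension $P\colon C\to E$ with
\begin{equation}\label{eq:rec}
P_{vc}=P_{vc_1}P_{c_0}\qquad(v\in Y,\ c\in C).
\end{equation}
Indeed, this equation is automatic if $v=1$ or $c\in H$. For $v=t$ it defines $P$ recursively on the summands of Eq.~\eqref{eq:dec}, because each $Y^jU$ is a subcomodule.

Let $\Phi(\cD)$ be the system of OPIs
\begin{equation}\label{eq:model}
P_a(x)P_b(y)-P_{a_1b}(P_{a_0}(x)y)-P_{ab_1}(xP_{b_0}(y))+P_{ab}(xy),\qquad a,b\in U.
\end{equation}
This expression is zero if $a$ or $b$ lies in $H$. So we may take $P_a,P_b\in\Omega$, and then it has the form~\eqref{eq:sys}. The induced maps on $\Omega\ot\Omega$ are $a\ot b\mapsto a_1b\ot a_0$ and $a\ot b\mapsto ab_1\ot b_0$. Hence $\Phi(\cD)$ is nondegenerate by (H3). Different choices of $\Omega$ give equivalent systems.

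\subsection{Complementary subalgebras and the \gs\ property}
For an operated algebra $A$ and $x,y\in A$, define elements of $A\ot H$ by
\begin{equation}\label{eq:N}
\begin{aligned}
N_a(x)&=P_{a_0}(x)\ot a_1,\\
\Psi_{a,b}(x,y)&=N_a(x)N_b(y)-N_{a_1b}(P_{a_0}(x)y)-N_{ab_1}(xP_{b_0}(y)).
\end{aligned}
\end{equation}
The map $N\colon A\ot C\to A\ot H$, $x\ot c\mapsto N_c(x)$, is a colinear projection.

\begin{prop}\label{pp:compl}
Let $A$ be an operated algebra, not necessarily unitary. The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ satisfies $\Phi(\cD)$.
\item[(b)] The complement $K=\ker N$ of $A\ot H$ in $A\ot C$ is closed under multiplication.
\item[(c)] $\Psi_{a,b}(x,y)=-N_{ab}(xy)$ for all $a,b\in C$ and $x,y\in A$.
\end{enumerate}
\end{prop}

\begin{proof}
For $X=x\ot a$ and $X'=y\ot b$ we have
\[
N\big((X-NX)(X'-NX')\big)=\Psi_{a,b}(x,y)+N_{ab}(xy).
\]
So (b) and (c) are equivalent. The right-hand side is the expression~\eqref{eq:model} for $(a_0,b_0)$, tensored with $a_1b_1$. Hence (a) says that $K'K'\subseteq K$, where $K'=K\cap(A\ot U)$. It remains to deduce (b) from this for kind (II).

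Eq.~\eqref{eq:rec} gives $N(tX)=N(t\,NX)$, so $tK\subseteq K$. Since $t(A\ot H)\subseteq A\ot U=A\ot H+K'$, we have $A\ot C=A\ot H+\sum_jt^jK'$. Therefore $K=\sum_jt^jK'$. As $K'$ is a subcomodule, Eq.~\eqref{eq:comm} gives $K't\subseteq tK'+K'$. Thus $KK\subseteq\sum_jt^jK'K'\subseteq K$.
\end{proof}

The next computation will be used twice, so we state it in general. Eq.~\eqref{eq:N} makes sense for any Hopf bimodule with a linear map $P$ to $E$. Let $M,M',M''$ be Hopf sub-bimodules of it. Suppose that for the pairs $(a,b)$ in $M\times M'$, $M'\times M''$ and $M\times M''$ we are given relations
\begin{equation}\label{eq:rule}
\Psi_{a,b}(x,y)=-N_{a\circ b}(xy),
\end{equation}
with $a\circ b$ bilinear. We write them as $N_a(x)N_b(y)=\Theta_{a,b}(x,y)$.

\begin{lemma}\label{lem:overlap}
For $a\in M$, $b\in M'$, $c\in M''$, these relations, applied only where one of $x,y,z$ is bare, give
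\[
N_a(x)\Theta_{b,c}(y,z)-\Theta_{a,b}(x,y)N_c(z)=G_1-G_2+G_3,
\]
where
\begin{align*}
G_1&=N_{a\circ b}(xy)N_c(z)-N_{a_1b_1c}(P_{a_0\circ b_0}(xy)z)-N_{a\circ(bc_1)}(xyP_{c_0}(z)),\\
G_2&=N_a(x)N_{b\circ c}(yz)-N_{(a_1b)\circ c}(P_{a_0}(x)yz)-N_{ab_1c_1}(xP_{b_0\circ c_0}(yz)),\\
G_3&=N_{(ab_1)\circ c-a\circ(b_1c)}(xP_{b_0}(y)z).
\end{align*}
\end{lemma}

\begin{proof}
Expand $N_{a_1b}(P_{a_0}(x)y)N_c(z)$ and $N_{ab_1}(xP_{b_0}(y))N_c(z)$ by Eq.~\eqref{eq:rule}. The first terms of the two expansions combine by the relation for $(a_0,b_0)$, to which $\id\ot\vep$ has been applied. This gives
\begin{align*}
\Theta_{a,b}(x,y)N_c(z)={}&G_0+N_{a_1b_1c}(P_{a_0\circ b_0}(xy)z)-N_{(a_1b)\circ c}(P_{a_0}(x)yz)\\
&-N_{(ab_1)\circ c}(xP_{b_0}(y)z)-N_{a\circ b}(xy)N_c(z),
\end{align*}
where
\[
G_0=N_{a_1b_1c}(P_{a_0}(x)P_{b_0}(y)z)+N_{a_1bc_1}(P_{a_0}(x)yP_{c_0}(z))+N_{ab_1c_1}(xP_{b_0}(y)P_{c_0}(z)).
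\]
In the same way,
\begin{align*}
N_a(x)\Theta_{b,c}(y,z)={}&G_0+N_{ab_1c_1}(xP_{b_0\circ c_0}(yz))-N_{a\circ(bc_1)}(xyP_{c_0}(z))\\
&-N_{a\circ(b_1c)}(xP_{b_0}(y)z)-N_a(x)N_{b\circ c}(yz).
\end{align*}
Now subtract.
\end{proof}

\begin{theorem}\label{thm:suff}
For every Hopf datum $\cD$, the system $\Phi(\cD)$ is \gs.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pp:compl} to the free nonunitary $\Phi(\cD)$-algebra on $x,y$. Its defining ideal is homogeneous with respect to the sequence of letters in a word. Hence, for all $a,b\in C$, the element $\Psi_{a,b}(x,y)+N_{ab}(xy)$ is a combination of elements $e(\phi(f(x),g(y)))\ot h$, with $\phi\in\Phi(\cD)$ and $e,f,g\in E$.

So Lemma~\ref{lem:overlap} holds modulo $J\ot H$, with $M=M'=M''=C$ and $a\circ b=ab$. Here $G_3=0$. Also $G_1=\Psi_{ab,c}(xy,z)$ and $G_2=\Psi_{a,bc}(x,yz)$, and both are congruent to $-N_{abc}(xyz)$. Take $a,b,c\in U$ with $P_a,P_b,P_c\in\Omega$ and apply $\id\ot\vep$. We get $\Gamma_{P_a,P_b,P_c}\in J$, and Lemma~\ref{lem:crit} applies.
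\end{proof}

\section{Classification of nondegenerate \gs\ systems}\label{sec:class}

\subsection{Statement of the main theorem and examples}

\begin{theorem}\label{thm:main}
Let $\bfk$ be any field and let $n\geq1$. The assignment $\cD\mapsto\Phi(\cD)$ is a bijection from the isomorphism classes of Hopf data of rank $n$ to the equivalence classes of nondegenerate \gs\ systems of Rota-Baxter type in $n$ operators.
\end{theorem}

The proof occupies Section~\ref{ss:proof}. We first draw some consequences. By (H1), the dimension of the Hopf algebra of a system divides its number of operators.

\begin{exam}\label{ex:triv}
{\bf (The trivial Hopf algebra)} For $H=\bfk$ the system is
\begin{equation}\label{eq:triv}
P_a(x)P_b(y)=P_b(P_a(x)y)+P_a(xP_b(y))-P_{ab}(xy),\qquad P_1=\id.
\end{equation}
In kind (I), $C$ is any algebra of dimension $n+1$. The matching Rota-Baxter system comes from $C=\bfk1\oplus\Omega$ with $\alpha\beta=-\lambda_\beta\alpha$. In kind (II), $C$ is any $\bfk[t]$-algebra with a $\bfk[t]$-basis of $n$ elements, one of which is $1$. The space $U$ is spanned by this basis and $t$, and $P_{tc}=P_tP_c$.

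For $n=1$ these are the only cases. Kind (I) gives the extended Rota-Baxter identities~\cite{ZHG}, which include the Rota-Baxter and modified Rota-Baxter identities. Kind (II) gives the Nijenhuis identity.

For $n=2$, let $C$ be the coordinate ring of the curve $s^2=q(t)$, where $q$ is any polynomial. With $P=P_t$ and $Q=P_s$, we get the \gs\ system
\begin{align*}
P(x)P(y)&=P(P(x)y+xP(y))-P^2(xy),\\
P(x)Q(y)&=Q(P(x)y)+P(xQ(y))-PQ(xy),\\
Q(x)P(y)&=P(Q(x)y)+Q(xP(y))-PQ(xy),\\
Q(x)Q(y)&=Q(Q(x)y+xQ(y))-q(P)(xy).
\end{align*}
\end{exam}

\begin{exam}
{\bf (Families)} Let $H$ be the group algebra of a finite group. The Rota-Baxter family of weight $\lambda$ comes from $C=H\ot\bfk[s]/(s^2+\lambda s)$. The Nijenhuis family comes from $C=H\ot\bfk[t]$ and $U=H\oplus Ht$. Both constructions work for every finite-dimensional $H$.
\end{exam}

Taking $C=H\ot\bfk[s]/(s^2)$ in Theorem~\ref{thm:main} gives the following.

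\begin{coro}\label{co:hopf}
For each Hopf algebra $H$ of dimension $n$, the identities
\[
P_a(x)P_b(y)=P_{a_2b}(P_{a_1}(x)y)+P_{ab_2}(xP_{b_1}(y)),\qquad a,b\in H,
\]
with operator space $\Omega=H$, form a \gs\ system in $n$ operators. Two such systems are equivalent if and only if the Hopf algebras are isomorphic.
\end{coro}

\begin{coro}\label{co:prime}
Let $\bfk$ be algebraically closed of characteristic zero, and let $p$ be prime. Up to equivalence, the nondegenerate \gs\ systems of Rota-Baxter type in $p$ operators are those of Eq.~\eqref{eq:triv}, together with
\begin{align}
P_i(x)P_j(y)&=P_{i+j}\big(P_i(x)y+\zeta^jxP_j(y)+\lambda xy\big)+\kappa\zeta^jxy,\label{eq:A}\\
P_i(x)P_j(y)&=P_{i+j}\big(P_i(x)y+\zeta^jxP_j(y)-\zeta^jP_{i+j-m}(xy)\big).\label{eq:B}
\end{align}
Here $i,j$ run over $\mathbb Z/p$ and $\zeta^p=1$. In Eq.~\eqref{eq:A} the scalars satisfy $\lambda(\zeta-1)=\kappa(\zeta^2-1)=0$. In Eq.~\eqref{eq:B}, $m\in\mathbb Z/p$ is fixed and $\zeta^m=1$.
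\end{coro}

\begin{proof}
If $H\neq\bfk$, then $\dim H=p$. By Zhu's theorem~\cite{Zhu}, a Hopf algebra of prime dimension over $\bfk$ is a group algebra. So $C$ is $\mathbb Z/p$-graded, and $H$ is generated by an element $\gamma$ of degree $1$ with $\gamma^p=1$. Each homogeneous component of $U$ has dimension $2$.

In kind (I), write the component of degree $0$ as $\bfk1\oplus\bfk s$, where $s\gamma=\zeta\gamma s$ and $s^2=-\lambda s-\kappa$. The conditions on $\lambda,\kappa$ say exactly that $s\mapsto\zeta s$ is an automorphism. With $P_i=P_{\gamma^is}$ we get Eq.~\eqref{eq:A}.

In kind (II), Eq.~\eqref{eq:comm} shows that conjugation by $\gamma$ preserves $Y$. So we may choose $t$ homogeneous, of degree $m$ say, with $t\gamma=\zeta\gamma t$. Then $U=H\oplus Ht$, and $C$ is the skew polynomial ring over $H$ defined by this relation. Eq.~\eqref{eq:comm} holds on $H$ exactly when $\chi(\gamma^i)=\zeta^{-i}$ and $\eta=0$. It then holds on $C$ exactly when $\zeta^m=1$. With $P_i=P_{\gamma^{i-m}t}$ we get Eq.~\eqref{eq:B}.
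\end{proof}

\begin{remark}\label{rk:deg}
Nondegeneracy cannot be omitted. Suppose that $r=0$, $\nu=0$, and $\ell$ has values in $\Omega\ot\Omega$. The rewriting in the proof of Lemma~\ref{lem:H} below shows that the system is \gs\ exactly when $a\ot b\mapsto\sum\ell''\ot\ell'$ satisfies the pentagon equation. So the degenerate case contains the classification of all finite-dimensional solutions of that equation, invertible or not.
\end{remark}

\subsection{The proof of Theorem~\ref{thm:main}}\label{ss:proof}
Fix a nondegenerate \gs\ system $\Phi$ as in Eq.~\eqref{eq:sys}. We compute in free $\Phi$-algebras, where normal words are linearly independent. We construct $H$, then $C$, then $Y$. ``By symmetry'' refers to reversing all words, which interchanges $\ell$ with $r$ and left actions with right actions.

\begin{lemma}\label{lem:H}
There are a finite-dimensional Hopf algebra $H$, an $H$-bimodule structure on $V$ with $h\cdot1=1\cdot h=\vep(h)1$, and a coaction on $\Omega$, such that $\Omega=V/\bfk1$ is a Hopf bimodule and
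\[
\ell(a,b)=(a_1\cdot b)\ot a_0,\qquad r(a,b)=(a\cdot b_1)\ot b_0 .
\]
\end{lemma}

\begin{proof}
Define $L\in\End(\Omega\ot V)$ and $R\in\End(V\ot\Omega)$ by
\begin{align*}
L(a\ot b)&=\textstyle\sum\ell''\ot\ell', & L(a\ot1)&=a\ot1,\\
R(a\ot b)&=\textstyle\sum r'\ot r'', & R(1\ot b)&=1\ot b,
\end{align*}
for $a,b\in\Omega$. Let $W$ and $\bar R$ be the maps that they induce on $\Omega\ot\Omega$. All four maps are invertible.

Rewrite $a(x)b(y)c(z)$ to normal form, starting once with the left pair and once with the right pair. Compare the words listed below, where $e\in V$ and $f,g\in\Omega$. No step involving $\nu$ contributes to them. The middle column shows how the labels are recorded, and the left side of each equation comes from starting with the left pair.
\begin{align}
&e(f(g(x)y)z)&&g\ot f\ot e&L_{23}W_{12}&=W_{12}L_{13}L_{23},\label{eq:1}\\
&e(xf(g(y)z))&&e\ot g\ot f&W_{23}R_{13}R_{12}&=R_{13}W_{23},\label{eq:2}\\
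&e(f(x)yg(z))&&f\ot e\ot g&R_{23}L_{12}&=L_{12}R_{23},\label{eq:3}\\
&e(f(xg(y))z)&&f\ot g\ot e&L_{13}\bar R_{12}&=\bar R_{12}L_{13}L_{23}.\label{eq:4}
\end{align}
Subscripts indicate the tensor factors acted on. The equations also hold, trivially, when the input in the factor $V$ is $1$.

Modulo $\bfk1$, Eq.~\eqref{eq:1} is the pentagon equation for $W$. We write it in two ways:
\begin{equation}\label{eq:pent}
W_{12}^{-1}W_{23}W_{12}=W_{13}W_{23},\qquad W_{23}W_{12}W_{23}^{-1}=W_{12}W_{13}.
\end{equation}
We recall from~\cite{Dav,Mi} how this yields a Hopf algebra. Write $W=\sum_i\alpha^i\ot\beta^i$ with both families linearly independent. Let $\hat H$ and $H$ be the spans of the $\alpha^i$ and of the $\beta^i$ in $\End(\Omega)$. By Eq.~\eqref{eq:pent}, both spans are closed under products. Since $1$ and $W^{-1}$ are polynomials in $W$ without constant term, they lie in $\hat H\ot H$. In particular $\hat H$ and $H$ contain $1$.

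Put $\Delta(h)=W(h\ot1)W^{-1}$ and $\rho(a)=\sum_i\alpha^i(a)\ot\beta^i$, and define $\vep$ by $(\id\ot\vep)W=1$. The second equation in~\eqref{eq:pent} says that $(\id\ot\Delta)W=W_{12}W_{13}$. So $H$ is a coalgebra and $\rho$ is a coaction. Clearly $\Delta$ is an algebra map. So is $\vep$, as we see by applying it to the third factor of the first equation in~\eqref{eq:pent}. The bijection $\End(H)\to\hat H\ot H$, $F\mapsto(\id\ot F)W$, takes convolution to multiplication. Hence $W^{-1}$ gives an antipode. Finally, $W(a\ot b)=a_0\ot a_1b$, and the equation $\Delta(h)W=W(h\ot1)$ says that $\rho(ha)=h_1a_0\ot h_2a_1$.

By Eqs.~\eqref{eq:1} and~\eqref{eq:2},
\[
L_{13}=W_{12}^{-1}L_{23}W_{12}L_{23}^{-1},\qquad R_{12}=R_{13}^{-1}W_{23}^{-1}R_{13}W_{23}.
\]
Hence $L\in\hat H\ot\End(V)$ and $R\in\End(V)\ot\hat H$. So $L=\sum_i\alpha^i\ot\pi(\beta^i)$ and $R=\sum_i\pi'(\beta^i)\ot\alpha^i$ for unique linear maps $\pi,\pi'\colon H\to\End(V)$. Apply $\pi$ and $\pi'$ to the third factor of the first equation in~\eqref{eq:pent}, and compare with Eqs.~\eqref{eq:1} and~\eqref{eq:2}. We get $\pi(hh')=\pi(h)\pi(h')$ and $\pi'(hh')=\pi'(h')\pi'(h)$. Both maps send $1$ to the identity, because $L$ and $R$ are invertible.

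These two actions commute by Eq.~\eqref{eq:3}, and they act on $1\in V$ through $\vep$. Modulo $\bfk1$, Eq.~\eqref{eq:4} now reads
\[
(ab_1)_0\ot b_0\ot(ab_1)_1c=a_0b_1\ot b_0\ot a_1b_2c.
\]
Since the $\alpha^i$ are linearly independent, this gives $\rho(ah)=a_0h_1\ot a_1h_2$.
\end{proof}

Extend the two actions from $V$ to $E$ by
\[
h\cdot(af)=(h_2\cdot a)(h_1\cdot f),\qquad(af)\cdot h=(a\cdot h_2)(f\cdot h_1)\qquad(a\in V,\ f\in E).
\]
Induction on the degree of $f\in E$ shows that, for $c\in\Omega$,
\begin{equation}\label{eq:bare}
f(x)c(y)=(f\cdot c_1)(x\,c_0(y))+(\text{normal words in which $y$ is bare}).
\end{equation}

Let $\cE=E\ot H$. It is a Hopf bimodule, with the diagonal actions and the coaction $\id\ot\Delta$. Put $P=\id\ot\vep\colon\cE\to E$, and define $N$ and $\Psi$ by Eq.~\eqref{eq:N}. Thus $N_{f\ot h}(x)=f(x)\ot h$. Identify $H$ with $1\ot H$, and let
\[
U=H\oplus\rho(\Omega)\subseteq V\ot H.
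\]
This is the preimage of $\rho(\Omega)$ under $V\ot H\to\Omega\ot H$, so it is a Hopf sub-bimodule. The map $P$ sends $U$ onto $V$, with kernel $\ker\vep$.

Call a pair $(a,b)\in\cE\times\cE$ {\bf multipliable} if Eq.~\eqref{eq:rule} holds in the free $\Phi$-algebra on $x,y$ for some $a\circ b\in\cE$. This element is then unique. For pairs of subcomodules it satisfies $\rho(a\circ b)=(a_0\circ b_0)\ot a_1b_1$, as we see by applying $\id\ot\Delta$. Direct substitution gives $h\circ a=ha$ and $a\circ h=ah$ for $h\in H$. Together with Lemma~\ref{lem:H}, this shows that all pairs in $U\times U$ are multipliable.

\begin{lemma}\label{lem:C}
There is a Hopf sub-bimodule $C\supseteq U$ of $\cE$ such that all pairs in $C\times C$ are multipliable, and $(C,\circ)$ is an associative comodule algebra generated by $U$.
\end{lemma}

\begin{proof}
Let $M,M',M''$ be Hopf sub-bimodules containing $U$, such that all pairs in $M\times M'$, $M'\times M''$ and $M\times M''$ are multipliable. Then $G_1-G_2+G_3=0$ in Lemma~\ref{lem:overlap}. Apart from words $e(xyz)$, the normal forms involve only the following words, where $f,g$ have positive degree:
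\[
G_1\colon\ e(f(xy)z),\ e(xyg(z));\qquad G_2\colon\ e(xf(yz)),\ e(g(x)yz);\qquad G_3\colon\ e(xg(y)z).
\]
So each $G_i$ involves only words $e(xyz)$.

Consider the words $e(xg(y)z)$ when $b\in\rho(\Omega)$, the words $e(xyg(z))$ when $c\in\rho(\Omega)$, and the words $e(g(x)yz)$ when $a\in\rho(\Omega)$. By (H2), Eq.~\eqref{eq:bare} and its symmetric version, we obtain
\begin{equation}\label{eq:bal}
(ah)\circ c=a\circ(hc),\qquad a\circ(bh)=(a\circ b)h,\qquad(hb)\circ c=h(b\circ c)
\end{equation}
for all $h\in H$, $a\in M$, $b\in M'$, $c\in M''$. Therefore $G_3=0$, $G_1=\Psi_{a\circ b,c}(xy,z)$ and $G_2=\Psi_{a,b\circ c}(x,yz)$. Replacing a letter by a product of two letters takes distinct normal words to distinct normal words. We conclude that $(a\circ b,c)$ and $(a,b\circ c)$ are multipliable, and that $(a\circ b)\circ c=a\circ(b\circ c)$.

Now let $D\supseteq U$ be a Hopf sub-bimodule with $D\times D$ multipliable, and let $D'$ be the span of $D\circ D$. Apply the above to $(D,D,D)$. By Eq.~\eqref{eq:bal}, $D'$ is a Hopf sub-bimodule. It contains $D$, and $D'\times D$ is multipliable. Next apply the above to $(D',D,D)$. It shows that $D'\times D'$ is multipliable. So the union of the chain $U\subseteq U\circ U\subseteq\cdots$ obtained by iterating $D\mapsto D'$ has the required properties.
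\end{proof}

From now on we write $ab$ for $a\circ b$. The remaining task is to show that $C$ is either equal to $U$ or is obtained from $U$ by the powers of a single element.

\begin{lemma}\label{lem:Y}
There is a subcomodule $Y\subseteq U$ such that $(H,C,U,Y)$ is a Hopf datum and Eq.~\eqref{eq:rec} holds.
\end{lemma}

\begin{proof}
Filter $\cE$ by the degree in $E$, so that $\cE_{\leq j}=E_{\leq j}\ot H$. For $f\in E$ put $(e\ot h)\tl f=ef\ot h$. For $u,c\in U$ and $\xi\in\cE$ define
\[
u*\xi=(u\xi_1)\tl P_{\xi_0},\qquad\xi*'u=(\xi_1u)\tl P_{\xi_0},\qquad\mu(u,c)=u*c-uc.
\]
These maps are colinear, and $u*(\xi h)=(u*\xi)h$. Let
\[
Y=\{v\in U\mid vc=v*c\text{ for all }c\in U\},\qquad Y'=\{v\in U\mid cv=c*'v\text{ for all }c\in U\}.
\]
The space $Y$ is a subcomodule, because $\mu(v_0,c)\ot v_1=\rho(\mu(v,c_0))(1\ot S(c_1))$. It contains $1$. If $h\in Y\cap H$, then $h\cdot P_c=\vep(h)P_c$ for all $c\in U$, so $h\in\bfk1$ by (H1). By symmetry the same statements hold for $Y'$.

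Put $\cT_0=\bfk1$ and $\cT_j=\rho(\Omega)\tl E_{j-1}$ for $j\geq1$. These are subcomodules, and $P$ maps $\cT_j$ bijectively onto $E_j$. By (H3), $U*\cT_j=U\tl E_j\supseteq\cT_{j+1}$ and $H*\cT_j=E_j\ot H$. Hence
\[
\cF_m:=\sum_{j\leq m}U*\cT_j=\cE_{\leq m}\oplus\cT_{m+1},\qquad\cF_0=U.
\]

For $\xi\in\cE$ and $c\in U$, Eq.~\eqref{eq:bare} shows that $\Psi_{\xi,c}(x,y)=\sum N_\theta(f(x)y)$ for a unique tensor
\[
\delta(\xi,c)=\sum\theta\ot f\in\cE\ot E.
\]
For $\xi\in C$ we have $\delta(\xi,c)=-\xi c\ot1$. The key formula is
\begin{equation}\label{eq:key}
\delta(u*\xi,c)=u*\delta(\xi,c)+\mu(u,\xi_1c)\ot P_{\xi_0},
\end{equation}
where $u*$ acts on the first tensor factor. To prove it, note that $N_{u*\xi}(x)=N_{u\xi_1}(P_{\xi_0}(x))$. So the relation for $(u\xi_1,c)$ gives
\begin{align*}
N_{u*\xi}(x)N_c(y)={}&N_{(u*\xi)_1c}(P_{(u*\xi)_0}(x)y)+N_{u\xi_1c_1}(P_{\xi_0}(x)P_{c_0}(y))\\
&-N_{u\xi_1c}(P_{\xi_0}(x)y).
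\end{align*}
The middle term is the image of $N_\xi(x)N_c(y)$ under the map $w\ot h\mapsto N_{uh}(w)$. This map sends $N_\theta(w)$ to $N_{u*\theta}(w)$. So the middle term equals
\[
\sum N_{u*\theta}(f(x)y)+N_{u*(\xi_1c)}(P_{\xi_0}(x)y)+N_{(u*\xi)c_1}(xP_{c_0}(y)),
\]
and Eq.~\eqref{eq:key} follows.

\smallskip
\noindent{\bf Step 1.} {\em We have $v\xi=v*\xi$ for all $v\in Y$ and $\xi\in C$.} This holds for $\xi\in U$. If it holds for $\xi$, then Eq.~\eqref{eq:key} gives $v\xi c=v*(\xi c)$ for all $c\in U$. Since $U$ generates $C$, the claim follows. By symmetry, $\xi v=\xi*'v$ for $v\in Y'$.

\smallskip
\noindent{\bf Step 2.} {\em For $m\geq1$ we have $C\cap\cF_m\subseteq Y*\cT_m+\cF_{m-1}$.} Eq.~\eqref{eq:key} and induction give $\delta(\cF_{m-1},U)\subseteq\cE\ot E_{\leq m-1}$. Let $\xi\in C\cap\cF_m$. Write $\xi\equiv\sum_iu^i*s^i$ modulo $\cF_{m-1}$, where $u^i\in U$ and the $s^i$ form a basis of $\cT_m\subseteq\cF_{m-1}$. The component of $\delta(\xi,c)$ in $\cE\ot E_m$ is
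\begin{equation}\label{eq:top}
\sum_i\mu(u^i,s^i_1c)\ot P_{s^i_0},
\end{equation}
and it vanishes for every $c\in U$. Apply (H3) to the right $H$-module $\Hom(U,\cE)$, with action $(Fh)(c)=F(hc)$. We get $\mu(u^i,\cdot)=0$, that is, $u^i\in Y$.

If $Y=\bfk1$, then Step 2 gives $C=U$, and we have a datum of kind (I). Assume from now on that $Y\neq\bfk1$.

\smallskip
\noindent{\bf Step 3.} {\em We have $Y=Y'$, and $h_2vS^{-1}(h_1)\in Y$ for all $h\in H$ and $v\in Y$.} Let $v\in Y'$ and $c\in\cT_1$. By Step 2,
\[
(c_1v)\tl P_{c_0}=cv\in Y*\cT_1+U=Y*\cT_1+H.
\]
The map $U\ot\cT_1\to\cE/H$, $u\ot s\mapsto u\tl P_s$, is injective. So $c_1v\ot c_0$ is a sum of tensors $v's_1\ot s_0$ with $v'\in Y$ and $s\in\cT_1$. By (H3), $c_2vS^{-1}(c_1)\ot c_0\in Y\ot\cT_1$. By (H2), $h_2vS^{-1}(h_1)\in Y$ for all $h$. Taking $h=1$ gives $Y'\subseteq Y$, and symmetry gives equality.

\smallskip
\noindent{\bf Step 4.} {\em We have $\dim Y=2$, and Eq.~\eqref{eq:comm} holds.} Denote classes in $U/H=\Omega$ by a bar. Let $v\in Y$ and $u\in U$, and suppose that $\mu(u,v)=u*v-u*'v$ has degree at most $1$. Applying $P$ and taking the part of degree $2$, we get $\bar u\bar v_1\ot\bar v_0=\bar u_1\bar v\ot\bar u_0$. By (H3) this means
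\begin{equation}\label{eq:braid}
\bar v_0\ot(\bar u\leftharpoonup\bar v_1)=\bar u\ot\bar v,
\end{equation}
where $a\leftharpoonup h=S(h_1)ah_2$ is the right adjoint action.

Let $v^1,\dots,v^k$ be a basis of $\bar Y$, with $\rho(v^j)=\sum_iv^i\ot h^{ij}$. Eq.~\eqref{eq:braid} applies to all $u,v\in Y$, and it gives $v^1\leftharpoonup h^{ij}=0$ for $i\neq1$. If $k\geq2$, then $\sum_jh^{2j}S(h^{j2})=1$ yields
\[
v^1=\sum_j(v^1\leftharpoonup h^{2j})\leftharpoonup S(h^{j2})=0,
\]
which is absurd. So $Y=\bfk1\oplus\bfk t$ with $t\notin H$. Eq.~\eqref{eq:braid} with $v=t$ now shows that, for $u\in U$,
\begin{equation}\label{eq:onlyt}
\deg\mu(u,t)\leq1\ \Longrightarrow\ u\in\bfk t+H.
\end{equation}

By Step 3 we can write $h_2tS^{-1}(h_1)=\chi(h)t+\eta(h)1$. Thus $ht=\chi(h_2)th_1+\eta(h_2)h_1$. Insert this in $ct=(c_1t)\tl P_{c_0}$, which holds for all $c\in C$ by Step 1. The result is Eq.~\eqref{eq:comm}.

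\smallskip
\noindent{\bf Step 5.} {\em Eq.~\eqref{eq:dec} holds with $U'=\cT_1$.} We have $\rho(\bar t)=\bar t\ot g$ with $g$ group-like. If $\bar th=0$, then $\bar th_1\ot h_2=0$, so $\bar t\ot h=\bar th_1S(h_2)\ot h_3=0$ and $h=0$. Since $t*(f\ot h)=(th)\tl f$, it follows that $t*$ raises the degree of every nonzero element of $\cE$ by exactly one. Hence the sum $H+\sum_jt^j\cT_1\subseteq C$ is direct, and $\dim t^j\cT_1=n$. We must show that this sum is all of $C$.

Let $\delta^+$ be $\delta$ with its component in $\cE\ot1$ deleted, and filter $\cE\ot E$ by total degree. For $u\in U$ and $c=ht$ we have $uc=(uh)*'t$, so $\deg\mu(u,c)\leq\deg u+1$. Apply Eq.~\eqref{eq:key} inductively to $\cT_{j+1}\subseteq U*\cT_j$, and then to $H*\cT_j$. This gives
\begin{equation}\label{eq:deg}
\deg\delta^+(\xi,c)\leq\deg\xi+1\qquad(\xi\in\cE,\ c\in Ht).
\end{equation}

For $j\geq1$, call $\xi\in\cF_{j-1}$ {\em $j$-regular} if $\deg\delta^+(\xi,c)\leq j$ for all $c\in Ht$. By Eq.~\eqref{eq:deg}, this depends only on $\xi$ modulo $\cE_{\leq j-1}$. We claim that every $j$-regular element lies in $t^{j-1}\cT_1+\cE_{\leq j-1}$.

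The claim is clear for $j=1$. For $j\geq2$ we may assume that $\xi=\sum_iu^i*s^i$, where the $s^i$ form a basis of $\cT_{j-1}$. The component of $\delta^+(\xi,c)$ in $\cE\ot E_{j-1}$ is again given by Eq.~\eqref{eq:top}. By regularity it lies in $\cE_{\leq1}\ot E_{j-1}$. Applying (H3) to $\Hom(Ht,\cE/\cE_{\leq1})$, we get $\deg\mu(u^i,t)\leq1$. So by Eq.~\eqref{eq:onlyt}, $\xi\equiv t*s$ modulo $\cE_{\leq j-1}$ for some $s\in\cT_{j-1}$. Eq.~\eqref{eq:key} gives $\delta^+(t*s,c)=t*\delta^+(s,c)$. Hence $s$ is $(j-1)$-regular, and the claim follows by induction.

Finally let $\xi\in C$ have degree $j\geq1$. By Step 2, $\xi\in t*\cT_j+\cF_{j-1}$. Its degree forces $\xi\in\cF_{j-1}$. Since $\delta^+(\xi,c)=0$, it is $j$-regular. So subtracting an element of $t^{j-1}\cT_1$ lowers its degree. As $\cE_{\leq0}=H$, induction gives $\xi\in H+\sum_it^i\cT_1$.

We have obtained a datum of kind (II). Eq.~\eqref{eq:rec} follows by applying $P$ to Step 1.
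\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assignment is well defined by Theorem~\ref{thm:suff}. Given $\Phi$, Lemmas~\ref{lem:H}--\ref{lem:Y} produce a datum $\cD(\Phi)$. Its map $P$ is the one defined in Section~\ref{sec:hopf}, since it identifies $U/\ker\vep$ with $V$ and satisfies Eq.~\eqref{eq:rec}. By Lemma~\ref{lem:H} and the definition of the product, Eq.~\eqref{eq:model} for $\rho(a),\rho(b)$ is $\phi_{a,b}$. So the assignment is surjective.

For injectivity, let $\cD=(H,C,U,Y)$ be any datum, and form $\Phi=\Phi(\cD)$ with any complement $\Omega$. We show that $\cD(\Phi)\cong\cD$. Here $W(a\ot b)=a_0\ot a_1b$ on $\Omega\cong U/H$. So by (H1) and (H2), Lemma~\ref{lem:H} recovers $H$, its coaction on $\Omega$ and its actions on $V$.

Define $\iota\colon C\to\cE$ by $\iota(c)=P_{c_0}\ot c_1$. This map is colinear, is the identity on $H$, and sends $U$ bijectively onto $H\oplus\rho(\Omega)$. In Proposition~\ref{pp:compl}(c), take $a\in C$ and $b\in U$ with $\iota(b)\in\rho(\Omega)$. Comparison with Eq.~\eqref{eq:bare} and (H2) gives $P_{ah}=P_a\cdot h$. By symmetry, $P_{ha}=h\cdot P_a$. So $\iota$ is a bimodule map, and Proposition~\ref{pp:compl}(c) says that $\iota(a)\circ\iota(b)=\iota(ab)$.

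Thus $\iota$ is an algebra map onto the algebra of $\cD(\Phi)$. If $\cD$ is of kind (I), it is an isomorphism of data. If $\cD$ is of kind (II), then Eq.~\eqref{eq:rec} gives $\iota(tc)=\iota(t)*\iota(c)$. So $\iota$ identifies the two spaces $Y$, and it is bijective by Eq.~\eqref{eq:dec}.

An equivalence between $\Phi(\cD)$ and $\Phi(\cD')$ carries a complement $\Omega$ to a complement $\Omega'$. The construction of $\cD(\Phi)$ is natural under linear isomorphisms of $\Omega$. Hence $\cD\cong\cD'$.
\end{proof}

\end{document}
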